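# The critical exponent for Cucker–Smale flocking on digraphs with time-varying delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Ha and Kim proved that the delayed Cucker–Smale model with weight $(1+r^2)^{-\beta}$ flocks unconditionally on a digraph of depth $\gamma$ when $2\beta\gamma<1$. They conjectured that $1/(2\gamma)$ is the critical exponent. We prove that it is the exact threshold for the class of digraphs of depth $\gamma$, in every dimension and for every positive bound on the delays. Moreover, for every $\beta>0$ flocking fails on some strongly connected digraph. Depth alone does not determine the exponent of an individual digraph: if every arc on a directed cycle is two-way, the exponent is $1/2$, whatever the depth and the delay bound.

## 1. Introduction

Let $G$ be a finite digraph without loops. We write $i\to j$ if agent $i$ *follows*, that is, receives information from, agent $j$. A *root* is a vertex reachable from every vertex. The *depth* of a rooted digraph is $\gamma=\min_r\max_i\operatorname{dist}(i,r)$, where $r$ runs over the roots.

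We study the model of [1] in $\mathbb R^d$:
$$
\dot x_i=v_i,\qquad \dot v_i(t)=\sum_{j:\,i\to j}\psi\big(|x_j(t-\tau_{ij}(t))-x_i(t)|\big)\big(v_j(t-\tau_{ij}(t))-v_i(t)\big).\tag{1}
$$
The delays $\tau_{ij}$ are continuous with values in $[0,\tau]$, and the initial data are continuous on $[-\tau,0]$. Unless stated otherwise, $\psi(r)=(1+r^2)^{-\beta}$. A constant factor in $\psi$ can be removed by rescaling time.

A solution *flocks* if all relative positions stay bounded and all relative velocities tend to zero. Fix any $d\ge1$ and $\tau>0$. We say that $G$ *flocks unconditionally* if every solution flocks, for every choice of delays.

### Previous results

On the complete graph, unconditional flocking holds exactly when $\beta\le1/2$, both without delay [2, 3] and with a common delay [4, 5]. The exponent $1/2$ is also known for hierarchical leadership with a time lag [6]. Without delay, it is known for reversible networks (see [7]), for group-hierarchical networks [8], and for rooted digraphs on the line [9].

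For general digraphs in general dimension, the known conditions deteriorate with the depth.

- The condition $2\beta\gamma<1$ is due to Dong and Qiu [10] without delay, and to Dong, Ha and Kim [1] for (1).
- Without delay, Cotil [7] replaced $\gamma$ by a coalescence diameter, which is at most $\gamma$.
- Cicolani, Continelli and Pignotti [11, 12] allow delays and communication failures, under conditions of the form $\int^\infty\psi^\gamma=\infty$.

The conjecture that $1/(2\gamma)$ is critical appears in [1, §6.2]. To our knowledge, no non-flocking solution of (1) on a rooted digraph was known for any $\beta\le1/2$. It was therefore unclear whether the dependence on depth was real or an artifact of the proofs.

### New results

**Theorem 1.** Let $\gamma\ge1$. Every digraph of depth $\gamma$ flocks unconditionally if and only if $2\beta\gamma\le1$. Moreover:

- **(a)** For $\gamma\ge2$ and $1/(2\gamma)<\beta_1<1/2$, a single digraph of depth $\gamma$ fails to flock unconditionally for all $\beta\in(1/(2\gamma),\beta_1]$.
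- **(b)** For every $\beta>0$, some strongly connected digraph fails to flock unconditionally.
- **(c)** If $2\beta\gamma>1$, flocking also fails on some digraph of depth $\gamma$ without delays, when the weights are multiplied by suitable measurable functions of time lying between two positive constants.

The new content is the necessity of $2\beta\gamma\le1$, together with (a)–(c). Part (c) shows that the power $\gamma$ is also optimal for models with persistently exciting weights.

Call a digraph *reciprocal* if $j\to i$ whenever the arc $i\to j$ lies on a directed cycle. This class contains all undirected graphs, all acyclic digraphs, and all hierarchies of undirected groups.

**Theorem 2.** Let $G$ be rooted and reciprocal. Let $\psi$ be positive, continuous and nonincreasing, with $\inf_r\psi(r+1)/\psi(r)>0$ and $\int_0^\infty\psi=\infty$. Then every solution of (1) flocks, and the velocities converge exponentially.

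No digraph with at least two vertices flocks unconditionally when $\beta>1/2$ (Section 2). Thus the critical exponent of a digraph of depth $\gamma$ lies in $[1/(2\gamma),1/2]$, and both endpoints are attained. The conjecture is true for the class of digraphs of depth $\gamma$, and false if read graph by graph.

Our counterexamples lie on a line. They use specially chosen delays and a large common velocity. The delays must vary in time, as the following extension of the one-dimensional result of [9] shows.

**Proposition 3.** If $d=1$, the delays are constant, $G$ is rooted and $\beta\le1/2$, then every solution flocks.

We do not determine the exponent for general digraphs when the delays are constant or zero and $d\ge2$.

## 2. The elementary parts

Velocities stay in the convex hull of the initial velocities, so they are bounded. Let $T=\gamma(2\tau+1)$, and let $D_m$ be the largest coordinatewise diameter of the velocities over $[mT-\tau,mT]$. It is shown in [1, Lemma 4.1 and §4.2] that $D_m$ bounds all later diameters, and that
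$$
D_{m+1}\le(1-c\,\underline\psi^{\gamma})D_m\tag{2}
$$
whenever all weights are at least $\underline\psi$ on $[mT,(m+1)T]$. Here $c>0$ is independent of $m$ and $\underline\psi$.

**Sufficiency in Theorem 1.** On that interval the arguments of $\psi$ are at most $R_m$, where $R_{m+1}=R_m+CD_m$ and $R_0,C$ are suitable constants. By (2),
$$
\int_{R_m}^{R_{m+1}}\psi^\gamma\le CD_m\psi(R_m)^\gamma\le C'(D_m-D_{m+1}).
$$
If $2\beta\gamma\le1$, then $\int^\infty\psi^\gamma=\infty$. Hence $R_m$ is bounded and $D_m$ decays exponentially.

**Constant delays on the line.** Put $\Psi(y)=\int_0^y\psi(|r|)\,dr$. For $t\ge\tau$, the quantities
$$
v_i(t)-\sum_{j:\,i\to j}\Psi\big(x_j(t-\tau_{ij})-x_i(t)\big)
$$
are constant. With zero delays they are constant for $t\ge0$. If $\beta>1/2$, then $\Psi$ is bounded, so widely separated initial velocities never align.

If $\beta\le1/2$, then $\Psi$ is odd, increasing, Lipschitz and unbounded, and we get $|\sum_{j:\,i\to j}\Psi(x_j-x_i)|\le C$. Suppose that at some time $i$ is within distance $L$ of the leftmost agent. Every term of the sum is then at least $-\Psi(L)$, so every term is bounded above. Hence each agent followed by $i$ is within a distance $L'$ of the leftmost agent, with $L'$ independent of time.

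Iterating along a path shows that a fixed root stays within bounded distance of the leftmost agent. The same holds for the rightmost agent. The spatial diameter is therefore bounded, and (2) proves Proposition 3.

## 3. Trajectories that balance forces up to constants

In Sections 3 and 4, let $\alpha=2\beta\in(1/\gamma,1]$. When $\alpha=1$ we take $\gamma=2$. Larger depths are then obtained by attaching a path of followers to a deepest vertex of the final digraph.

All functions are real valued and defined for large $t$. The symbols $\lesssim$, $\asymp$, $O$, $o$ refer to $t\to\infty$. We write $x_\pm=\max(\pm x,0)$.

**Proposition 4.** There exist a digraph $\Gamma$ of depth $\gamma$ whose root $o$ follows nobody, an integrable function $\mu>0$ with $\dot\mu=o(\mu)$, and $C^2$ functions $y_a$ for $a\ne o$, with the following property.

Given $\Lambda>0$, choose $B$ with $\ddot B=\Lambda\mu$ and $\dot B\to0$. Put $z_o=t$ and $z_a=B+y_a$. For arcs $a\to b$ define
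$$
\psi_{ab}=\psi(|z_b-z_a|),\qquad F_{ab}=\psi_{ab}(\dot z_b-\dot z_a),
$$
and put $P_a=\sum_b(F_{ab})_+$ and $M_a=\sum_b(F_{ab})_-$. Then, for all $a\ne o$ and all arcs $a\to b$:

1. $|\dot y_a|\le1/4$ and $\psi_{ab}\to0$.
2. $P_a\asymp M_a+\mu$, with constants independent of $\Lambda$.
3. $\ddot y_a=o(P_a)$ and $\psi_{ab}P_b=o(P_a)$.

The idea is as follows. Suppose a "satellite" follows "hosts" at distance $s$ and another agent at distance $t$. It picks up only a fraction $(s/t)^\alpha$ of that agent's relative velocity. After $\gamma-1$ such stages and one more long arc, the root's pull is nearly as small as $t^{-\alpha\gamma}$, which is integrable.

There are two obstacles. Satellites tend to drift away from their hosts, and we prevent this by making both oscillate. The long arcs must also keep growing. For this we use two copies of the structure: one stretches while the other preserves the low velocity, and then they exchange roles.

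### 3.1 The digraph

Let $n=\gamma-1$. Besides $o$, the digraph has two *bodies* $h=1,2$. Put $h'=3-h$.

Body $h$ consists of a *core* $c_h$, an *upper chain* and a *lower chain*. Each chain has levels $k=1,\dots,n$. Each level has two *sites* $e=0,1$. Each site has four *satellites* and four *hosts*, both numbered $m=0,1,2,3$. One satellite in each level is *marked*. The arcs are these:

- A satellite follows the four hosts of its site and has one *outer arc*. For $k\ge2$, this goes to the marked satellite of level $k-1$ in its chain. For $k=1$, it goes to $o$ in the upper chain and to $c_{h'}$ in the lower chain.
- A host follows $c_h$ and the four satellites at the other site of its level.
- The core follows the marked satellites of level $n$ in both its chains.
- Every vertex of the lower chain has an *extra arc* to the marked satellite of level $n$ in the upper chain of its body.

Upper satellites of level $k$ are at distance $k$ from $o$, and upper hosts of level $k$ are at distance $k+1$. All other vertices of the bodies are at distance $n+1$. So the depth is $\gamma$.

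### 3.2 The form of the trajectories

Fix a smooth 1-periodic function $\phi$ of mean zero, with $-2\le\phi\le4$ and $\phi=4$ on $[0,1/4]$. Let $\Phi$ be a periodic primitive.

We shall choose a phase $\theta$ with $\omega=\dot\theta>0$. For each body we choose functions $Y_h$ and $w>0$. For each level of each chain we choose functions $X_k$ and $s_k>0$, and put $A_k=\dot X_k$. Superscripts $+$ and $-$ distinguish the upper and lower chains when needed. Set $y_{c_h}=Y_h$ and
$$
y_a=Y_h+(8+e)X_k+
\begin{cases}
\dfrac{A_k}{\omega}\Phi(\theta+m/4)+s_k&\text{for a satellite},\\[2mm]
-\dfrac{A_k}{\omega}\Phi(\theta+m/4)&\text{for a host}.
\end{cases}\tag{3}
$$
Define $A_0^+=1$ and $A_0^-=\dot Y_{h'}-\dot Y_h$. Also put
$$
f_0^+=\psi(t),\qquad f_0^-=\psi(|Y_1-Y_2|)\,|A_0^-|,
$$
$$
f_k=w|A_k|,\qquad E_k=|A_k|+\frac{\mu}{\psi(s_k)}\qquad(1\le k\le n).
$$
We require the following for $1\le k\le n$.

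**(H1)** Arcs from satellites of level $k$ to hosts have weight $\asymp\psi(s_k)$. Outer arcs of level 1 have weight $\asymp\psi(t)$ in the upper chain and $\asymp\psi(|Y_1-Y_2|)$ in the lower chain. All other arcs have weight $\asymp w$. Moreover,
$$
\psi(t)+\psi(|Y_1-Y_2|)\lesssim w\lesssim\psi(s_k)\to0 .
$$

**(H2)** $A_k$ has the sign of $A_0$, and
$$
|\dot Y_h|\le\tfrac1{10},\qquad |A_k|\le\tfrac1{100}|A_{k-1}|,\qquad|\dot s_k|\le\tfrac18|A_k|,\qquad\psi(s_k)|A_k|\asymp f_{k-1}.
$$

**(H3)** $f_n^+\asymp\mu+w(A_n^-)_-$ and $f_n^-\lesssim f_n^+$.

**(H4)** $\omega=o(w)$, $\ddot Y_h=o(f_n^+)$ and $\ddot s_k=o(f_k+f_n^+)$. For $j=1,2$,
$$
\omega^{(j)}=o(\omega^{j+1}),\qquad A_k^{(j)}=o(\omega^jE_k).
$$

**Lemma 5.** Conditions (H1)–(H4) imply properties 1–3 of Proposition 4.

*Proof.* By (H4), $(A_k/\omega)'=o(E_k)$ and $(A_k/\omega)''=o(\omega E_k)$. So a vertex $a$ of level $k$ satisfies
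$$
\dot y_a-\dot Y_h=\lambda_aA_k+o\big(\mu/\psi(s_k)\big),\qquad
\big|\lambda_a-\big(8+e\pm\phi(\theta+m/4)\big)\big|\le\tfrac14,\tag{4}
$$
with $+$ for satellites and $-$ for hosts. In particular $3\le\lambda_a\le14$. Since $\mu/\psi(s_k)\lesssim A_n^+\le1$, property 1 follows.

By (H1), the remainder in (4) contributes $o(\mu)$ to each force. Also $f_k\lesssim f_{k-1}$, by (H1) and (H2).

At every time, one of the four values $\phi(\theta+m/4)$ equals 4. Hence each site contains

- a host whose $\lambda$ is at least $3/2$ below that of every satellite of the site, and
- a satellite whose $\lambda$ is at least $1/2$ above that of every host of the level.

Put $U_a=f_{k-1}$ for a satellite and $U_a=f_k$ for a host, and ignore the extra arcs for the moment. Every force on $a$ is $O(U_a)+o(\mu)$. Moreover, one force is at least $cU_a-o(\mu)$ and another is at most $-cU_a+o(\mu)$. For a satellite, the outer arc pulls in the direction of $A_0$, and the host just found pulls in the opposite direction. For a host, the satellite just found at the other site pulls in the direction of $A_0$, and the core pulls in the opposite direction.

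In the upper chain $U_a\gtrsim f_n^+\gtrsim\mu$, so $P_a\asymp M_a\asymp U_a$.

In the lower chain, the extra arc exerts a force of at least $c\mu-CU_a$. Its absolute value is $\lesssim f_n^++f_k\lesssim\mu+U_a$, by (H3). To bound $P_a$ from below, use this arc when $CU_a\le c\mu/2$, and use the previous positive force otherwise. Thus in both chains
$$
P_a\asymp M_a+\mu\asymp U_a+\mu\gtrsim f_k+f_n^+.
$$
For the core, (4) and (H3) give
$$
P_{c_h}\asymp f_n^+\asymp\mu+w(A_n^-)_-\asymp M_{c_h}+\mu .
$$
The function $B$ affects only the arcs to $o$. For large $t$, these have length in $[t/2,2t]$ and velocity difference in $[1/2,2]$. So the constants do not depend on $\Lambda$, and property 2 holds.

For cores, $\ddot y_a=o(P_a)$ is part of (H4). For the other vertices, (3) gives
$$
|\ddot y_a|\lesssim|\ddot Y_h|+|\ddot s_k|+\omega E_k=o(P_a),
$$
because $wE_k\lesssim f_k+\mu$.

Finally, consider an arc $a\to b$. If $b$ is a satellite of level $k$, then
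$$
\psi_{ab}P_b\lesssim w\big(\psi(s_k)|A_k|+\mu\big)=o(f_k+\mu),
$$
and every follower $a$ of $b$ has $P_a\gtrsim f_k+\mu$. For all other arcs $P_b\lesssim P_a$, which suffices since $\psi_{ab}\to0$. For $b=c_{h'}$, this uses $P_b\lesssim\mu+f_0^-$ and the fact that $f_0^-$ is the same in both bodies. ∎

### 3.3 The choice of functions for $\alpha<1$

**Exponents.** Put $N_0=2$. Choose integers $p_1,\dots,p_n$ successively, so large that, with $N_k=N_{k-1}+p_k$,
$$
p_k\ge N_{k-1},\qquad p_k/\alpha\ge N_k+1 .
$$
This is possible because $\alpha<1$. The lower chains use the exponents $p_k$. The upper chains use the same exponents, except that $p_1$ is replaced by $N_1=p_1+2$.

Let $N=N_n$. Since $\alpha\gamma>1$, we can choose $\nu$ with
$$
0<\nu<\alpha\gamma-1,\qquad(2N+1)\nu\le1-\alpha .
$$
Define $\rho\in(0,1)$ by $\alpha+n\alpha(1-\rho)=1+\nu$, and set
$$
w=t^{-\alpha},\qquad\omega=\frac{w}{\log t},\qquad\delta=t^{-\alpha(1-\rho)},\qquad\mu=w\delta^n=t^{-1-\nu}.
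$$

**Trajectories.** Let $q_1,q_2$ be smooth 1-periodic functions of $\log t$ with values in $[0,1]$, neither identically zero, such that $q_1q_2=0$. Then $q_h^{(j)}=O(t^{-j})$, and $\int_1^tq_h^p\asymp t$ for every $p>0$.

Put $Y_h=\kappa_h\int_1^tq_h^2$. Here $\kappa_1=1/10$, and $\kappa_2\in(0,1/10)$ is so small that $Y_1-Y_2\asymp t$. In body $h$, write $q=q_h$ and define
$$
u_k=q^{p_k}+\delta,\qquad A_k=\eta u_kA_{k-1},\qquad X_k=\int_1^tA_k,\qquad s_k=\eta'\,t\,q^{p_k/\alpha}+|X_k|^\rho .
$$
We choose the constant $\eta>0$ small, and then $\eta'>0$ small.

**Verification of (H1).** Since $\delta\to0$ and $q_1q_2=0$,
$$
X_k^+=\eta^k\int_1^tq^{N_k}+o(t),\qquad X_k^-=-\kappa_h\eta^k\int_1^tq^{N_k}+o(t).
$$
So the points $0$, $8X_k^\pm$, $9X_k^\pm$ are at mutual distances $\asymp t$, and all lie within $10\eta t$ of $0$. Also
$$
s_k\gtrsim t^\rho,\qquad\psi(s_k)\asymp w/u_k.\tag{5}
$$
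The oscillating term in (3) is $O(u_k/\omega)=O(s_k^\alpha\log t)=o(s_k)$. For small $\eta$ and $\eta'$, these facts give (H1).

**Verification of (H2).** In both chains $|A_k|\gtrsim q^{N_k}$, while
$$
\dot s_k=O(\eta'q^{p_k/\alpha-1})+o(|A_k|).
$$
Thus $|\dot s_k|\le|A_k|/8$ for small $\eta'$. The other assertions follow from (5) and the definitions.

**Verification of (H3).** Let $\Pi=\prod_{k=2}^nu_k$, which is the same in both chains. Then
$$
A_n^+\asymp(q^{N_1}+\delta)\Pi,\qquad(A_n^-)_-\asymp(q^{N_1}+q^2\delta)\Pi .
$$
If $q^{N_1}\ge\delta$, both are comparable to $q^{N_1}\Pi\ge\delta^n$. Otherwise $\Pi\asymp\delta^{n-1}$, because $p_k\ge N_1$ for $k\ge2$. In that case $A_n^+\asymp\delta^n\gtrsim(A_n^-)_-$. Finally, if $A_n^->0$, then $q=0$ and $A_n^-\lesssim\delta^n$. This proves (H3).

**Verification of (H4).** The conditions on $\omega$ are immediate. We claim that
$$
q_h/t\le t^{-\nu}(wq_h^N+\mu).\tag{6}
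$$
If $q_h\le t^{-2\nu}$, the left side is at most $t^{-\nu}\mu$. Otherwise it is at most $t^{2\nu N-1}q_h^N\le t^{-\nu}wq_h^N$. This proves (6).

Since $f_n^+\gtrsim wq^N+\mu$, we get $q/t=o(f_n^+)$. In particular $\ddot Y_h=o(f_n^+)$.

For $j=1,2$,
$$
|u_k^{(j)}|\lesssim t^{-j}(q^{p_k-j}+\delta)\lesssim(t\delta^{1/p_k})^{-j}u_k=o(\omega^ju_k),
$$
because $\delta\ge t^{-\alpha}$ and $1-\alpha/p_k>\alpha$. We also have
$$
A_0^{(j)}=o\big(\omega^j(|A_0|+\mu/w)\big).
$$
This is trivial in the upper chain. In the lower chain, the case $j=1$ follows from (6) and $|A_0|\asymp q_1^2+q_2^2$. The case $j=2$ follows from $\ddot A_0=O(t^{-2})$ and $\alpha+\nu<1$.

The product rule and (5) now give $A_k^{(j)}=o(\omega^jE_k)$. Lastly,
$$
|\ddot s_k|\lesssim q/t+|\dot A_k|+|A_k|/t=o(f_n^++f_k).
$$
This proves Proposition 4 for $\alpha<1$.

**Uniformity.** If $\alpha$ ranges over $(1/\gamma,\alpha_1]$ with $\alpha_1<1$, the same $p_k,q_h,\kappa_h,\eta,\eta'$ work throughout. The comparison constants in (H1)–(H3), and hence in property 2, are then uniform. Only the time after which they apply depends on $\alpha$.

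### 3.4 The choice of functions for $\alpha=1$

Here $n=1$. Put $\ell=\log t$ and
$$
Y_2=0,\qquad Y_1=R=\exp\Big(\frac\ell2+\frac\ell{10}\sin(10\log\ell)\Big),\qquad g=\frac{t\dot R}{R}.
$$
Then $t^{0.4}\le R\le t^{0.6}$. The function $g$ is smooth and periodic in $\log\ell$, satisfies $|g|\le2$, and takes the values $3/2$ and $-1/2$. Let $g_1=g$, $g_2=-g$ and $L=\int_1^\ell g^2\,d\ell\asymp\ell$.

Fix a smooth function $\chi$ with values in $[0,1]$, equal to 1 on $(-\infty,1/5]$ and to 0 on $[2/5,\infty)$. For $\nu>0$ define
$$
u_h=\tfrac1{10}e^{-\nu L\chi(g_h)},\qquad r_h=\exp\int_1^\ell u_h\,d\ell,\qquad\mu=\frac{e^{-\nu L}}t .
$$
The set $\{g_h\ge2/5\}$ has positive lower density in $\ell$. Hence $t^c\le r_h\le t^{0.1}$, with $c>0$ independent of $\nu$. Fix $\nu<c/4$. Then $u_hr_h\to\infty$, and $\mu$ is integrable with $\mu\ge t^{-1.1}$.

Take $\omega=t^{-1/2}$. In body $h$, set
$$
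w=\frac1{r_h},\qquad X_1^+=r_h,\qquad X_1^-=-\int^t g_h\dot r_h\,dt,\qquad s_1=\eta'u_h|X_1|,
$$
with $\eta'>0$ small. Thus
$$
A_1^+=\frac{u_hr_h}t,\qquad A_1^-=-g_hA_1^+,\qquad A_0^-=-\frac{g_hR}t .
$$

**(H1).** On $\{g_h<1/5\}$ we have $\dot r_h=\mu r_h/10$. The integral of this function up to time $t$ is $o(r_h)$, since $\mu$ is integrable and $r_h$ increases to infinity. Hence $-X_1^-\asymp r_h$, and $s_1\asymp u_hr_h$ in both chains. Since $r_h=o(R)$ and $|A_1|/\omega=o(s_1)$, (H1) follows.

**(H2).** We have $L\,dg/d\ell=O(1)$, and $\chi'(g_h)=0$ when $|g|<1/5$. So $t\dot u_h/u_h=O(|g|)$, which gives $|\dot s_1|\le C\eta'|A_1|$. The other assertions follow from the displayed formulas.

**(H3).** We have $f_1^+=u_h/t$, $f_1^-=|g|f_1^+$ and $w(A_1^-)_-=(g_h)_+f_1^+$. Moreover $f_1^+\ge\mu/10$, with equality when $g_h\le1/5$. This gives (H3).

**(H4).** The first two $\ell$-derivatives of $g$, $\log u_h$ and $\log r_h$ are bounded. Hence
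$$
A_1^{(j)}=O(s_1t^{-1-j})=o(\omega^j\mu s_1),\qquad|\ddot s_1|+|\ddot R|=O(t^{-1.4})=o(\mu).
$$
The conditions on $\omega$ are immediate. This completes the proof of Proposition 4. ∎

## 4. An exact non-flocking solution

We replace each vertex of $\Gamma$ by a tight cluster of agents, and use the delays inside each cluster to make the force balance exact.

### 4.1 The clusters

Choose $C_0\ge1$ with $P_a/C_0\le M_a+\mu\le C_0P_a$ for $a\ne o$. Let $D$ be the maximal out-degree of $\Gamma$. Fix $\Lambda=2C_0$ and an integer $K\ge D\Lambda C_0$.

The *types* at a vertex $a$ are the vertices $b$ that it follows, together with a symbol $0$. Put $F_{a0}=0$. Replace $a$ by a cluster $\mathcal C_a$ containing $K+10$ agents of each type, and call one of its agents the *head*. The digraph $G$ has the following arcs:

- Agents in the same cluster all follow each other.
- If $a\to b$, every agent of $\mathcal C_a$ follows the head of $\mathcal C_b$.
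- An agent of type $b\ne0$ also follows $K$ other agents of $\mathcal C_b$.

All roots of $G$ lie in $\mathcal C_o$. For $a\ne o$, every agent of $\mathcal C_a$ is at distance $\operatorname{dist}_\Gamma(a,o)$ from the head of $\mathcal C_o$, and is no closer to any other root. So $G$ has depth $\gamma$.

Fix $a\ne o$, and write $P=P_a$ and $M=M_a$. For each type $b$ put
$$
\mathcal R_b=\Lambda\mu-(P-M+KF_{ab}).
$$
We have $\max_bF_{ab}\ge P/D$ and $\min_bF_{ab}\le-M/D$. The choice of $\Lambda$ and $K$ therefore gives
$$
\min_b\mathcal R_b\le-P,\qquad\max_b\mathcal R_b\ge P,\qquad|\mathcal R_b|\le C_1P\tag{7}
$$
for a constant $C_1$.

Proposition 4 gives $P\to0$ and $|\ddot z_a|\lesssim P_a$. Since $\psi'/\psi\to0$ at infinity, it also gives $\dot F_{ab}=o(P)$. Hence $P$ and all $\mathcal R_b$ vary by $o(P)$ on time intervals of bounded length.

### 4.2 The trajectories

Fix a smooth function $\zeta$ supported in $(-1,4)$, with $\zeta=1$ on $[0,1]$, $-1/2\le\zeta\le1$ and $\int\zeta=0$. Let $H=32(C_1+2)/\psi(2)$. We shall choose, in this order, a large $T$, a small delay bound $\tau$, a large $W$, and a large starting time. Decreasing $\tau$ is harmless.

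At each large time $t_l=lT$, use (7) to select two agents of $\mathcal C_a$. The *fast* agent has a type with $\mathcal R_b(t_l)\le-P(t_l)$. The *slow* agent has a type with $\mathcal R_b(t_l)\ge P(t_l)$. There are at least ten agents of each type, so the agents selected in any five consecutive steps can be taken distinct.

Give the fast agent the velocity bump $HP(t_l)\zeta((t-t_l)/T)$, and give the slow agent its negative. Let $\tilde v_i$ be the sum of the bumps of agent $i$. At most one of them is nonzero at any time. Define
$$
x_i=Wt+z_a+\int_{-\infty}^t\tilde v_i\quad(i\in\mathcal C_a),\qquad x_i=(W+1)t\quad(i\in\mathcal C_o),
$$
and $v_i=\dot x_i$. Each bump has integral zero, so $\int_{-\infty}^t\tilde v_i=o(1)$. Choose $T$ so large that $|\dot{\tilde v}_i|\le P/4$ for large $t$.

Put $\xi_i=\tilde v_i/(HP)$. In each cluster other than $\mathcal C_o$,
$$
\max_i\xi_i=1+o(1),\qquad\min_i\xi_i=-1+o(1).\tag{8}
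$$

Give zero delay to all arcs between clusters and to all arcs inside $\mathcal C_o$. The agents of $\mathcal C_o$ then satisfy (1). By properties 1 and 3, the total force from other clusters on an agent $i\in\mathcal C_a$ of type $b$ is $P-M+KF_{ab}+o(P)$. To satisfy (1), its own cluster must supply the force
$$
J_i=\mathcal R_b+\dot{\tilde v}_i+o(P),
$$
which is a continuous function of time. If $\xi_i\ge3/4$, then $i$ carries a fast bump. If $\xi_i\le-3/4$, it carries a slow bump. Consequently
$$
|J_i|\le(C_1+1)P,\qquad J_i\le-\tfrac P2\ \text{ if }\xi_i\ge\tfrac34,\qquad J_i\ge\tfrac P2\ \text{ if }\xi_i\le-\tfrac34.\tag{9}
$$

### 4.3 The delays

For distinct $i,j\in\mathcal C_a$ and $s\in[1/W,\tau]$, the force along $i\to j$ with delay $s$ is $\Theta_{ij}(s,t)=\psi(|r|)\Delta$, where
$$
r=x_i(t)-x_j(t-s),\qquad\Delta=v_j(t-s)-v_i(t).
$$
For large $W$ and then large $t$, we have $Ws/2\le r\le2Ws$ and $\partial_sr\ge W/2$. Since $r\ge1/2$,
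$$
\partial_s\log\psi(r)=-\frac{2\beta r}{1+r^2}\,\partial_sr\le-\frac{\beta}{10\tau}.
$$
Accelerations in the cluster during $[t-\tau,t]$ are at most $C_2P(t)$ in absolute value, where $C_2=\Lambda C_0+1$. Hence
$$
|\Delta-HP(\xi_j-\xi_i)|\le C_2\tau P,\qquad|\partial_s\Delta|\le C_2P.
$$
We can therefore choose $\tau$ so small that the following holds.

> $(*)$ If $|\xi_j-\xi_i|\ge1/16$, then $\Delta$ has the sign of $\xi_j-\xi_i$, $|\Delta|\ge HP/32$, and $|\Theta_{ij}|$ is strictly decreasing in $s$.

In this situation $|\Theta_{ij}(1/W,t)|\ge\psi(2)HP/32=(C_1+2)P$. At $s=\tau$ every weight is at most $\psi(W\tau/2)$. Choose $W$ so large that
$$
\sum_j|\Theta_{ij}(\tau,t)|\le P/4 .
$$

Let $\iota$ be an odd, continuous, nondecreasing function, equal to 0 on $[0,1/16]$ and to 1 on $[1/8,\infty)$. For $\vartheta\in[-1,1]$ put
$$
s_{ij}(\vartheta,t)=\tau-\Big(\tau-\frac1W\Big)\big(\vartheta\,\iota(\xi_j-\xi_i)\big)_+,\qquad I_i(\vartheta,t)=\sum_j\Theta_{ij}\big(s_{ij}(\vartheta,t),t\big).
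$$
The function $I_i$ is jointly continuous, and $|I_i(0,t)|\le P/4$. By $(*)$ it is nondecreasing in $\vartheta$. By (8) and $(*)$:

- If $\xi_i<3/4$, then $I_i$ is strictly increasing on $[0,1]$, and $I_i(1,t)>(C_1+1)P$.
- If $\xi_i>-3/4$, then $I_i$ is strictly increasing on $[-1,0]$, and $I_i(-1,t)<-(C_1+1)P$.

Together with (9), this shows that $I_i(\vartheta,t)=J_i(t)$ has exactly one solution $\vartheta_i(t)\in[-1,1]$. Uniqueness and compactness imply that $\vartheta_i$ is continuous.

Set $\tau_{ij}(t)=s_{ij}(\vartheta_i(t),t)$. These delays are continuous and lie in $[0,\tau]$, and the trajectories solve (1) exactly for all $t\ge t_0$, for some $t_0$. Take their restrictions to $[t_0-\tau,t_0]$ as initial data, and shift time.

The agents of $\mathcal C_o$ have velocity $W+1$. All other agents have velocity at most $W+1/4+o(1)$. The solution does not flock. Placing it on a line in $\mathbb R^d$ proves necessity in Theorem 1 for $\beta\le1/2$. The case $\beta>1/2$, including (b) and (c), is covered by Section 2.

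### 4.4 Proof of (a)–(c)

**(a)** The digraph $G$ depends only on $\Gamma$ and $C_0$. Apply the uniformity statement in Section 3.3.

**(b)** Choose $\gamma$ with $2\beta\gamma>1$, taking $\gamma=2$ if $\beta=1/2$. Take two copies of $\Gamma\setminus\{o\}$, with trajectories $z_a$ and $t-z_a$. Redirect each arc to $o$ to the core $c_1$ of the other copy. Every vertex reaches its own core. Every core reaches its whole body, the other body and the other copy. So the resulting digraph is strongly connected.

On a redirected arc, the length is still $\asymp t$. The velocity difference keeps its sign and has size $\asymp1$. Also $P_{c_1}\lesssim\psi(t)\lesssim P_a$ at its starting vertex $a$. Thus properties 1–3 persist, with all signs reversed in the second copy. Since (7) is invariant under a change of sign, Sections 4.1–4.3 apply. They give a strongly connected digraph on which the velocities of the two copies stay at least $1/2-o(1)$ apart.

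**(c)** Use $\Gamma$ itself, with $\Lambda=1$. Multiply the weight of each arc with $F_{ab}>0$ by $(M_a+\ddot z_a)/P_a$. This factor is $\asymp1$ by properties 2 and 3, and the total force on $a$ becomes exactly $\ddot z_a$.

This completes the proof of Theorem 1. ∎

## 5. Reciprocal digraphs

We use a quadratic energy weighted by a backward random walk. Without delay, such weights are the absolute probability sequences used by Touri and Nedić [13], and the walk appears in [7]. The ordering argument below is in the spirit of the cut-balance method [14]. See [15] for consensus under reciprocity with delays. The final integral estimate follows Ha and Liu [3].

Write $\sigma_{ij}(t)=t-\tau_{ij}(t)$. Let $w_{ij}(t)$ be the weight in (1), with $w_{ij}=0$ if there is no arc. Choose $\kappa$ with $\sum_jw_{ij}\le\kappa$.

Velocities are bounded, so delayed and undelayed distances differ by a bounded amount. By the hypothesis on $\psi$, there is $L>1$ such that
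$$
w_{ij}\le Lw_{ji}\tag{10}
$$
whenever $i,j$ lie in the same strongly connected component $S$.

Fix $S$ and a horizon $T$. Start a walk at $(i,T)$, with $i$ uniform in $S$. Its time coordinate decreases at unit speed. From $(i,t)$ it jumps to $(j,\sigma_{ij}(t))$ at rate $w_{ij}(t)$, for each $j\in S$.

For $0\le t\le T$, let $\mathsf m_t$ be the law of the first state whose time coordinate is at most $t$. This is a probability measure on $S\times[t-\tau,t]$. Put $\pi_i(t)=\mathsf m_t\{(i,t)\}$, which is the occupation density of the walk. For Lipschitz functions $f=(f_i)$, Dynkin's formula gives
$$
\mathsf m_t(f)-\mathsf m_s(f)=\int_s^t\sum_{i\in S}\pi_i\Big[\dot f_i-\sum_{j\in S}w_{ij}(f_j\circ\sigma_{ij}-f_i)\Big].\tag{11}
$$

**Lemma 6.** There is $c>0$, independent of $T$, such that $\pi_i(t)\ge c$ for all $i\in S$ and $t\in[0,T]$.

*Proof.* For $A\subset S$, write $\pi_A=\sum_{i\in A}\pi_i$, and let $\mathsf m_t(A)$ be the mass of the states with vertex in $A$. Requiring the walk not to jump gives
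$$
\pi_A(s)\ge e^{-\kappa(t-s)}\pi_A(t)\quad(s\le t),\qquad\pi_A(s)\ge e^{-\kappa\tau}\mathsf m_{\min(s+\tau,T)}(A).\tag{12}
$$

Suppose that $\pi_j\ge L\pi_i$ on $[s,t)$ for all $i\in A$ and $j\in S\setminus A$. We claim that
$$
\pi_A(s)\ge e^{-\kappa\tau}\pi_A(t).\tag{13}
$$
For $t\le s+\tau$ this follows from (12). Otherwise, (10) and (11) give
$$
\mathsf m_{s+\tau}(A)-\mathsf m_t(A)=\int_{s+\tau}^t\sum_{i\in A,\ j\in S\setminus A}(\pi_jw_{ji}-\pi_iw_{ij})\ge0,
$$
and the second inequality in (12) applies.

Put $c_1=e^{-\kappa\tau}/|S|$ and $c_{k+1}=c_1c_k/L$. We show by induction on $k\le|S|$ that, at every time, at least $k$ of the $\pi_i$ are at least $c_k$. The case $k=1$ follows from (12) with $A=S$.

Assume the claim for some $k<|S|$, and fix $s$. Let $A$ be the complement of a set of $k$ vertices with $\pi_j(s)\ge c_k$. Let $t\ge s$ be the first time at which $\max_{i\in A}\pi_i\ge c_k/L$. Such times exist because $\pi_i(T)=1/|S|$, and their infimum is one of them by (12).

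On $[s,t)$ no vertex of $A$ has weight as large as $c_k/L$. By the induction hypothesis, all $k$ vertices outside $A$ then have weight at least $c_k$. So (13) gives $\pi_A(s)\ge e^{-\kappa\tau}c_k/L$, and some $i\in A$ has $\pi_i(s)\ge c_{k+1}$. ∎

**Proof of Theorem 2.** After a shift of time, we may assume that the solution is $C^1$ on $[-\tau,\infty)$. Order the strongly connected components so that arcs leaving a component lead to earlier ones. The first component is the set of roots, and every later component has an arc to an earlier one.

We prove by induction over the components that all velocities converge exponentially to one vector $v_*$. Below, all constants are independent of $T$.

If $S$ is the first component, put $\bar v=\mathsf m_t(v)$, which is independent of $t$ by (11). Otherwise put $\bar v=v_*$. Define
$$
E(t)=\mathsf m_t(|v-\bar v|^2),\qquad Q(t)=\sum_{i\in S}\ \sum_{j:\,i\to j}|v_j(\sigma_{ij}(t))-v_i(t)|^2 .
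$$
Apply (11) and the identity
$$
2(v_i-\bar v)\cdot(y-v_i)=|y-\bar v|^2-|v_i-\bar v|^2-|y-v_i|^2 .
$$
By the induction hypothesis, there is $\varepsilon>0$ such that, almost everywhere,
$$
\dot E\le-\sum_{i\in S}\ \sum_{j:\,i\to j}\pi_iw_{ij}\,|v_j\circ\sigma_{ij}-v_i|^2+Ce^{-2\varepsilon t}.\tag{14}
$$

Let $h=\tau+1$, and consider the intervals $I_m=[mh,(m+1)h]\subset[0,T]$. Put
$$
V_m=\sqrt{E(mh)},\qquad q_m=\Big(\int_{I_m}Q\Big)^{1/2}.
$$
Since $|\dot v_i|\le C\sqrt Q$, each $v_i$ with $i\in S$ varies by at most $Cq_m$ on $I_m$. At some $t\in[mh+\tau,(m+1)h]$ we have $Q(t)\le q_m^2$, and at this time all $\sigma_{ij}(t)$ lie in $I_m$. By connectivity, all velocities of $S$ during $I_m$ are within $Cq_m$ of each other.

These velocities are also within $Cq_m+Ce^{-\varepsilon m}$ of $\bar v$. For the first component, $\bar v=\mathsf m_{(m+1)h}(v)$ is an average of them. For a later component, use an arc to an earlier one. Therefore
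$$
V_{m+1}\le Cq_m+Ce^{-\varepsilon m}.\tag{15}
$$

By Lemma 6 and (14), $|v_i-\bar v|\le CV_m+Ce^{-\varepsilon m}$ on $I_m$. Hence, on $I_m$, all arcs starting in $S$ have delayed length at most $R_m$, where $R_{m+1}=R_m+CV_m$. The constant $R_0$ absorbs the summable errors, the delays, and the bounded motion during one interval.

Integrating (14), and using Lemma 6 and (15), gives
$$
\big(1+c\psi(R_m)\big)V_{m+1}^2\le V_m^2+Ce^{-2\varepsilon m}.
$$
Since $\psi$ is bounded, it follows that
$$
V_{m+1}\le\big(1-c'\psi(R_m)\big)V_m+Ce^{-\varepsilon m}.\tag{16}
$$
Consequently
$$
\int_{R_m}^{R_{m+1}}\psi\le CV_m\psi(R_m)\le C'(V_m-V_{m+1})+C'e^{-\varepsilon m}.
$$
Summing over $m$ and using $\int^\infty\psi=\infty$ bounds $R_m$ independently of $m$ and $T$. By (16), $V_m$ then decays exponentially, uniformly in $T$.

For a later component, this says that $v_i\to v_*$ exponentially. For the first component, it says that $Q$, and hence each $\dot v_i$, decays exponentially. Its velocities therefore converge exponentially to a common limit, which we call $v_*$. This completes the induction. Relative velocities are integrable, so relative positions are bounded. ∎
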